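\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Derived invariants for tensor products of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for any fixed finite-dimensional algebra $C$, the derived category of $A\otimes C$ determines the Avella-Alaminos--Geiss invariant of a gentle algebra $A$, and in fact its derived equivalence class. We also classify the tensor products of gentle algebras: two of them are derived equivalent if and only if their factors are, up to order. There is no restriction on the number of cycles, the global dimension or the characteristic.
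\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Algebras are non-zero and finite-dimensional over $k$, and $\Lambda\sim\Gamma$ means that $\Lambda$ and $\Gamma$ are derived equivalent. Avella-Alaminos and Geiss \cite{AG} attached to a gentle algebra $A$ a function $\phi_A$, computed from its threads, and proved that $A\sim B$ implies $\phi_A=\phi_B$. The converse fails in general \cite{Am}. The surface models of \cite{HKK,LP,OPS} led to a complete invariant, found by Amiot, Plamondon and Schroll \cite{APS} and by Opper \cite{Op}. Numerically it consists of $\phi_A$ together with a greatest common divisor, a parity or an Arf invariant. See \cite{JSW} for graded gentle algebras.

These results start from the derived category of $A$ itself. Here we start from that of $A\otimes C$, where $C$ is arbitrary. Such an algebra is usually derived wild, so no list of indecomposable objects or of tilting complexes is available. Nevertheless nothing is lost.

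\begin{thmA}
Let $A$ and $B$ be gentle algebras and let $C$ be any algebra. If $A\otimes C\sim B\otimes C$, then $\phi_A=\phi_B$, and in fact $A\sim B$.
\end{thmA}

Tensor products preserve derived equivalence \cite{Ri}, so the conclusion cannot be strengthened. We can also treat several factors at once.

\begin{thmB}
Let $A_1,\dots,A_r,B_1,\dots,B_s$ be gentle algebras different from $k$.
\begin{enumerate}
\item We have $\bigotimes_iA_i\sim\bigotimes_jB_j$ if and only if $r=s$ and, after renumbering, $A_i\sim B_i$ for all $i$.
\item If $\bigotimes_iA_i\otimes C\sim\bigotimes_jB_j\otimes C$ for some algebra $C$, then the $A_i$ whose quivers are not trees agree, up to order and derived equivalence, with the $B_j$ whose quivers are not trees.
\end{enumerate}
\end{thmB}

Thus the complete invariant of \cite{APS,Op} extends to all tensor products of gentle algebras. The closest earlier result that we know is due to Hille and M\"uller \cite{HM}, who obtained (1) for path algebras of type $\mathbb A$ from Coxeter polynomials. We use it for the factors that are trees. Other derived equivalences involving tensor products are constructed in \cite{La}, and the cancellation of polynomial rings from derived equivalences is studied in \cite{LWZ}.

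Theorem A and part (2) of Theorem B follow from an inequality in which the two coefficient algebras may differ. For a connected algebra $\Lambda$ let $c(\Lambda)$ be the number of cycles of its quiver, that is, the number of arrows minus the number of vertices plus one.

\begin{thmC}
Suppose that $\bigotimes_iA_i\otimes C\sim\bigotimes_jB_j\otimes D$, where the $A_i$ and $B_j$ are gentle and $C$, $D$ are connected. For a derived equivalence class $\mathfrak a$ of gentle algebras, let $a(\mathfrak a)$ and $b(\mathfrak a)$ count the $A_i$ and the $B_j$ in $\mathfrak a$. Then
\[
\sum_{\mathfrak a}c(\mathfrak a)\,\max\{a(\mathfrak a)-b(\mathfrak a),\,0\}\ \le\ c(D).
\]
\end{thmC}

The idea is as follows. A complex over the universal covering of $A$, with any coefficients, has a support, which is a finite set of permitted threads. The step of the algorithm of \cite{AG} rotates the threads, and its effect on supports can be expressed by the vanishing of morphisms (Section~\ref{supports}). A derived equivalence can be made compatible with maximal gradings (Section~\ref{aut}). If it mixes the cycles of two gentle factors, we compare the two rotations (Section~\ref{factor}). The theorems are deduced in Section~\ref{main}, and Section~\ref{disc} states what remains open.

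\section{Preliminaries}

\subsection{Gentle algebras}\label{gentle}
We use the terminology of \cite{AG}; in particular gentle algebras are connected. All algebras may be assumed basic. We regard an algebra $\Lambda$ as a $k$-category whose objects are its vertices, and $|\Lambda|$ is their number. We write $\per\Lambda$ for the homotopy category of bounded complexes of finite sums of vertices, that is, of finitely generated projectives, and $\Hom^*(Z,Z')=\bigoplus_i\Hom(Z,Z'[i])$.

The following facts are in \cite{AG}. For gentle algebras, $\phi_A$ and $c(A)$ are derived invariants, and $\phi_A$ is complete when $c(A)\le1$. If $c(A)=0$, then $A\sim k\mathbb A_{|A|}$. If $c(A)=1$, then $\phi_A$ consists of two pairs, whose first entries $p,q$ have sum $|A|$. One of $p,q$ vanishes exactly when $A$ has infinite global dimension. In that case the cycle is oriented, any two consecutive arrows on it form a relation, and $\phi_A=[(n,n-m),(0,m)]$, where $n=|A|$ and $m$ is the length of the cycle. We define a derived invariant by
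\[
\lambda(A)=\frac1p+\frac1q\in(0,\infty]\quad\text{if }c(A)=1,\qquad
\lambda(A)=0\quad\text{if }c(A)\ge2 .
\]

\subsection{Gradings and coverings}
Let $G$ be a finite product of finitely generated free groups, for instance $\Z^n$. In a $G$-grading of $\Lambda$, a morphism of degree $g$ followed by one of degree $h$ has degree $gh$. Since $G$ is torsion-free, the radical is homogeneous and we may choose homogeneous arrows. The \emph{covering} $\wt\Lambda$ has vertices $(g,i)$, with $\wt\Lambda((g,i),(h,j))=\Lambda(i,j)_{g^{-1}h}$, and $G$ acts on it from the left. The grading is \emph{connected} if $\wt\Lambda$ is connected. A connected $\Z^n$-grading has $n\le c(\Lambda)$.

To \emph{relabel} a grading is to choose elements $g_i\in G$ and to replace each degree $g$ in $\Lambda(i,j)$ by $g_i^{-1}gg_j$. Two gradings are \emph{isomorphic} if they differ by a relabelling and an automorphism fixing the vertices.

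Two $G$-graded algebras $\Lambda,\Gamma$ are \emph{$G$-equivalent} if there are $T_j\in\per\wt\Lambda$ whose push-downs form a tilting complex over $\Lambda$, with $\bigoplus_{i,j,g}\Hom(T_i,gT_j)\cong\Gamma$ as graded algebras. By the equivariant form of Rickard's theorem \cite{As,Ke1}, there is then a triangle equivalence $\per\wt\Gamma\to\per\wt\Lambda$ which commutes with $G$ up to isomorphism. This relation is symmetric. It is preserved on passing to isomorphic gradings, or along a homomorphism $G\to G'$.

A gentle algebra $A$ has a standard connected grading by the fundamental group $F_A$ of its quiver. We reserve $\wt A$ for the corresponding covering, whose quiver is a tree. Let $H_A\cong\Z^{c(A)}$ be the abelianization of $F_A$. Given a homomorphism $s\colon F_A\to G$ and a $G$-grading of $C$ whose degrees commute with $s(F_A)$, the rule $\deg(a\otimes c)=s(\deg a)\deg c$ defines a \emph{product grading} of $A\otimes C$.

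\subsection{Threads of the universal covering}
Let $A$ be gentle with $c(A)\ge1$. Let $M=M_A$ be the set of permitted threads of $\wt A$, including the trivial ones. The group $F=F_A$ acts freely on $M$ with finitely many orbits. Each vertex of $\wt A$ lies on two threads, so the vertices of $\wt A$ are the edges of a tree $\mathbb T_A$ with vertex set $M$. This tree is the universal covering of the ribbon graph of \cite{OPS}, and $M$ is the set of marked points on the boundary of the universal covering of the ribbon surface.

Hence $M$ carries an $F$-invariant cyclic order in which every $x$ has a successor $\sigma x$ and a predecessor. An \emph{interval} is a convex subset for this order. The orbits of $\sigma$ are infinite intervals, which we call \emph{lines}. The $F$-orbits of lines correspond to the pairs $(n,m)$ of $\phi_A$ with $n>0$, where $n$ counts the $F$-orbits of points on these lines \cite[\S6]{OPS}.

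For $x\ne y$ let $P(x,y)\in\per\wt A$ be the string complex whose terms are the edges on the path from $x$ to $y$ in $\mathbb T_A$. Consecutive edges are joined by the morphism along their common thread. We call these complexes \emph{arcs}; they include the vertices of $\wt A$. A finite subtree of $\mathbb T_A$ defines a full gentle subcategory whose surface is a disc. So the description of morphisms and cones in \cite[\S\S3--4]{OPS} gives the following, for a suitable orientation of $M$.
\begin{enumerate}
\item[(P1)] $\Hom^*(P(x,y),P(z,u))$ has dimension one if exactly one of $z,u$ lies in $(x,y]$, and is zero otherwise.
\item[(P2)] For distinct $x,y,z$, suitable shifts of $P(x,y)$, $P(y,z)$, $P(z,x)$ form a distinguished triangle.
\end{enumerate}

To fix the shifts, let $t_x$ be the functor to vector spaces which sends the vertices of the thread $x$ to $k$, its arrows to the identity, and all other vertices and arrows to zero. Then $t_xP(y,z)$ is acyclic unless $x\in\{y,z\}$, when its cohomology is one-dimensional. We normalize $P(x,y)$ so that $t_xP(x,y)$ has its cohomology in degree zero, and define $d=d_A$ by
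\[
P(y,x)=P(x,y)[d(x,y)].
\]
The function $d$ is antisymmetric and $F$-invariant, and it vanishes on the edges of $\mathbb T_A$. In (P2), the morphism between $P(x,y)$ and $P(x,z)$ becomes invertible under $t_x$, so it has degree zero. Going once around the triangle gives
\begin{equation}\label{cocycle}
d(x,y)+d(y,z)+d(z,x)=\pm1,
\end{equation}
with the sign $-$ exactly when $(x,y,z)$ is positively oriented.

\begin{lemma}\label{lines}
If $\gamma\in F$ satisfies $\gamma a=\sigma^ia$ and $\gamma b=\sigma^jb$ with $i,j>0$, then $a$ and $b$ lie on the same line.
\end{lemma}
\begin{proof}
Otherwise $\gamma^na\in(a,b]$ and $\gamma^nb\notin(a,b]$ for all $n>0$. By (P1), $P(a,b)$ has non-zero morphisms to infinitely many of its translates. This is impossible, as $\wt A$ is locally bounded.
\end{proof}

The next lemma is a combinatorial form of one direction of the theorem of \cite{APS,Op}.

\begin{lemma}\label{criterion}
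Suppose given an isomorphism $F_B\cong F_A$, an equivariant bijection $f\colon M_B\to M_A$ and an invariant function $h\colon M_B\to\Z$ such that
\begin{equation}\label{cob}
d_A(fx,fy)-d_B(x,y)=h(y)-h(x)\qquad(x\ne y).
\end{equation}
Then $A\sim B$.
\end{lemma}
\begin{proof}
By \eqref{cocycle}, $f$ preserves the cyclic order. For an edge $e=\{x,y\}$ of $\mathbb T_B$ put $T_e=P(fx,fy)[-h(x)]$, which is symmetric in $x,y$ by \eqref{cob}. By (P1), $\Hom^*(T_e,T_{e'})$ has the same dimension as $\wt B(e,e')$. If it is non-zero, then $e$ and $e'$ share a thread $x$, and it is spanned by the morphism of degree zero that $t_{fx}$ sends to the identity. These morphisms compose as in $\wt B$ and are permuted by $F$. By (P2) the $T_e$ generate $\per\wt A$. Their push-downs therefore form a tilting complex with endomorphism algebra $B$.
\end{proof}

\section{Supports}\label{supports}

Keep $A$ as above, and let $\wt C$ be a covering of an algebra $C$, possibly $C$ itself. Put $\cD=\per(\wt A\otimes\wt C)$. Morphisms between objects $U\otimes X$, with $U\in\per\wt A$ and $X\in\per\wt C$, are given by the K\"unneth formula. For $K\subseteq M$ let $\cA(K)$ be the thick subcategory generated by all $P(x,y)\otimes X$ with $x,y\in K$. For an arc $U=P(a,b)$ write $\sigma U=P(\sigma a,\sigma b)$.

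\begin{lemma}\label{supp}
\begin{enumerate}
\item[(a)] Let $U=P(a,b)$ and $I=(a,b]$. There is a triangle functor $\mu_I\colon\cD\to\per\wt C$, vanishing on $\cA(I)$ and $\cA(M\setminus I)$, such that, up to a shift of degrees,
\begin{align*}
\Hom^*(U\otimes X,Z)&\cong\Hom^*(X,\mu_IZ),\\
\Hom^*(Z,\sigma U\otimes X)&\cong\Hom^*(\mu_IZ,X).
\end{align*}
\item[(b)] For $Z\in\cD$ the set $\supp Z=\{b\mid\mu_{\{b\}}Z\ne0\}$ is finite, and it is the smallest $K$ with $Z\in\cA(K)$. Moreover $Z$ is an iterated extension of objects $P(x,y)\otimes X$ with $x,y\in\supp Z$.
\item[(c)] If $\supp Z$ and $\supp Z'$ lie in disjoint intervals, then $\Hom^*(Z,Z')=0$.
\item[(d)] Let $I,J$ be disjoint intervals, each finite or a line, and let $x\in I$, $y\in J$. Then $P(x,y)\otimes-$ induces an equivalence
\[
\per\wt C\longrightarrow\cA(I\cup J)/\langle\cA(I),\cA(J)\rangle .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
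(a) Let $K$ contain $a$ and $b$, and let $\cN$ be the thick subcategory generated by $\cA(K\cap I)$ and $\cA(K\setminus I)$. By (P2), $\cN$ and $U\otimes\per\wt C$ generate $\cA(K)$. By (P1), $U\otimes-$ is fully faithful and its image is left orthogonal to $\cN$. So we have a semiorthogonal decomposition, and each $Z\in\cA(K)$ lies in a functorial triangle
\begin{equation}\label{tri}
U\otimes\mu_IZ\to Z\to N\to U\otimes\mu_IZ[1],\qquad N\in\cN .
\end{equation}
Here $\mu_I$ is right adjoint to $U\otimes-$, so it does not depend on $K$. This gives the first formula. Exactly one of $\sigma a,\sigma b$ lies in $(z,u]$ if and only if exactly one of $z,u$ lies in $I$. Hence $\Hom^*(\cN,\sigma U\otimes X)=0$, while $\Hom^*(U,\sigma U)$ is one-dimensional. The second formula follows.

(b) Choose a minimal finite $K$ with $Z\in\cA(K)$. Let $b\in K$ and let $a$ be its predecessor within $K$. In \eqref{tri} we have $N\in\cA(K\setminus\{b\})$, so $\mu_IZ\ne0$ by minimality. Applying $\mu_{\{b\}}$ shows that $\mu_{\{b\}}Z$ is a shift of $\mu_IZ$. Thus $K\subseteq\supp Z$. Conversely, $\mu_{\{b\}}$ vanishes on $\cA(K')$ whenever $b\notin K'$. The last assertion follows from \eqref{tri} by induction on $\#K$.

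(c) This follows from (b) and (P1).

(d) By (P2) the functor is independent of $x,y$ up to shift. For finite intervals, apply \eqref{tri} to $K=I\cup J$, with $a$ and $b$ the last points of $J$ and $I$. A line is an increasing union of finite intervals, and the quotient commutes with such unions.
\end{proof}

The support of a class of objects is the union of their supports. Put $\cE_b=P(\sigma^{-1}b,b)\otimes\per\wt C$. By (a),
\begin{equation}\label{test}
b\notin\supp Z\iff\Hom^*(\cE_b,Z)=0\iff\Hom^*(Z,\cE_{\sigma b})=0 .
\end{equation}

Now suppose that $\cD$ is also identified with $\per(\wt B\otimes\wt D)$, where $B$ is gentle with $c(B)\ge1$. We obtain subcategories $\cB(L)$ for $L\subseteq M_B$. Unless otherwise stated, supports are taken in $M_A$. For a class $\cY$ in $\per\wt D$, let $\cY^\perp$ consist of the $Y\in\per\wt D$ with $\Hom^*(\cY,Y)=0$. The double orthogonal replaces the Serre functor of $\per\wt D$, which need not exist.

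\begin{lemma}\label{rot}
For every arc $U$ of $\wt B$ we have
\[
\supp(\sigma U\otimes\cY^{\perp\perp})\subseteq\sigma\supp(U\otimes\cY),
\]
with equality if $\cY=\per\wt D$.
\end{lemma}
\begin{proof}
Let $\mu\colon\cD\to\per\wt D$ be the functor attached to $U$ by Lemma~\ref{supp}(a), applied to $B$. By \eqref{test}, $b\notin\supp(U\otimes\cY)$ if and only if $\mu(\cE_{\sigma b})\subseteq\cY^\perp$. Likewise $\sigma b\notin\supp(\sigma U\otimes\cY^{\perp\perp})$ if and only if $\Hom^*(\mu(\cE_{\sigma b}),\cY^{\perp\perp})=0$. The first condition implies the second. For $\cY=\per\wt D$ both say that $\mu(\cE_{\sigma b})=0$.
\end{proof}

\section{Automorphism groups and gradings}\label{aut}

The transfer of abelian gradings along derived equivalences goes back to \cite{HS,Ro}. See \cite{BR} for the relation between maximal tori and fundamental groups, and \cite{LM} for coverings of piecewise hereditary algebras. To reach non-abelian groups we add a tower argument in the style of \cite{Ho}.

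\begin{lemma}\label{lift}
Let $\Lambda$ be $G$-graded and let $N$ be a normal subgroup of $G$. Every $Z\in\per(\wt\Lambda/N)$ with $\Hom(Z,Z[1])=0$ is the push-down of an object of $\per\wt\Lambda$.
\end{lemma}
\begin{proof}
We first show that such a complex $Z$ over a $\Z$-graded algebra is gradable. Consider the variety of differentials on the terms of $Z$, acted on by the connected group $S$ of automorphisms of these terms. The normal space to the orbit of $Z$ embeds in $\Hom(Z,Z[1])$, so this orbit is open. The group $k^*$ acts through the grading. It preserves each irreducible component, hence each open orbit. So the stabilizer of $Z$ in $S\rtimes k^*$ maps onto $k^*$, and it contains a one-parameter subgroup which maps to $t\mapsto t^e$ for some $e>0$. This gives $Z$ a $\frac1e\Z$-grading. Splitting $Z$ according to the degrees modulo $\Z$ and shifting the pieces, we get a $\Z$-grading.

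In general we may take $Z$ indecomposable. Consider all lifts of $Z$, as minimal complexes, to categories $\wt\Lambda/H$ with $H\le N$. They are again indecomposable and have no self-extensions of degree one. For each lift let $E$ be the full subcategory on the vertices occurring in it. It is connected, and $|E|$ is at most the number of indecomposable summands in the terms of $Z$. Choose a lift with $|E|$ maximal, and then with $\dim E$ minimal.

Replace $H$ by the stabilizer of a component $\wt E$ of the preimage of $E$ in $\wt\Lambda$. This group is finitely generated, and $E=\wt E/H$ is unchanged. If $H\ne1$, then $H$ maps onto $\Z$, being a subgroup of a product of free groups. This defines a connected $\Z$-covering of $E$, to which the complex lifts by the first paragraph. The new subcategory $E'$ maps bijectively to $E$ on vertices, by maximality. Since the covering is connected, there are non-zero morphisms between distinct translates of $E'$. So $\dim E'<\dim E$, a contradiction. Hence $H=1$.
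\end{proof}

Apply this to the summands of a tilting complex. If $\Lambda\sim\Gamma$ and $\Lambda$ is $G$-graded, then $\Gamma$ has a $G$-grading for which the two algebras are $G$-equivalent. This grading can be chosen to refine that of a given $G/N$-equivalence. It is connected if that of $\Lambda$ is, since connectedness is equivalent to the indecomposability of $\per\wt\Lambda$.

\begin{lemma}\label{product}
Let $A$ be gentle and $C$ connected. Suppose that $A\otimes C$ has a $G$-grading for which $v\otimes C$ and $\alpha\otimes C$ are homogeneous subspaces, for all vertices $v$ and arrows $\alpha$ of $A$. Then it is isomorphic to a product grading. In this grading, $C$ is graded as $v_0\otimes C$ was, up to relabelling, for a chosen vertex $v_0$, and a spanning tree of its quiver has degree $1$.
\end{lemma}
\begin{proof}
For each arrow $\alpha$ and each vertex $i$ of $C$, the space $\alpha\otimes C(i,i)$ contains a homogeneous element $\alpha\otimes u_i$ with $u_i$ invertible. Work outwards from $v_0$ along a spanning tree of the quiver of $A$. By conjugating and relabelling at each new vertex, we arrange that $\alpha\otimes1$ has degree $1$ for the arrows of this tree. Multiplication by $\alpha\otimes1$ is injective on $v\otimes C$ for both ends $v$ of $\alpha$. Hence all the $v\otimes C$ now give the same grading of $C$. Relabel it so that a spanning tree of the quiver of $C$ has degree $1$.

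Let $\alpha\colon v\to w$ be one of the remaining arrows, and let $g_i$ be the degree of $\alpha\otimes u_i$. For $c\in C(i,j)$ of degree $g$ put $c'=u_jcu_i^{-1}$. The identity
\[
(w\otimes c')(\alpha\otimes u_i)=(\alpha\otimes u_j)(v\otimes c)
\]
shows that $c'$ is homogeneous of degree $g_i^{-1}gg_j$. If $c$ is an arrow, then $c'$ is a non-zero multiple of $c$ modulo the square of the radical, so $g_i^{-1}gg_j=g$. Thus all $g_i$ equal one element $g_\alpha$, which commutes with all degrees of $C$. In particular $c'$ always has the same degree as $c$.

Let $u_i^\circ$ be the component of $u_i$ of degree $1$, which is invertible. From $u_jc=c'u_i$ we get $u_j^\circ c=c'u_i^\circ$. So $z_\alpha=\sum_i(u_i^\circ)^{-1}u_i$ is a central unit of $C$, and $\alpha\otimes z_\alpha$ has degree $g_\alpha$. Put $z_\alpha=1$ and $g_\alpha=1$ on the spanning tree. Since $A$ is monomial, there is an automorphism fixing every $v\otimes C$ and sending $\alpha\otimes1$ to $\alpha\otimes z_\alpha$. It carries the product grading defined by the $g_\alpha$ to the given grading.
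\end{proof}

\begin{proposition}\label{max}
Under the hypotheses of Theorem C there is a free abelian group
\[
W=\bigoplus_iH_{A_i}\oplus W_C=\bigoplus_jH_{B_j}\oplus W_D,
\]
and there are connected gradings of $C$ by $W_C$ and of $D$ by $W_D$, such that the two tensor products, with their product gradings, are $W$-equivalent.
\end{proposition}
\begin{proof}
Give $\Lambda=\bigotimes_iA_i\otimes C$ a connected grading by a free abelian group $W$ of maximal rank, and transfer it to the other algebra. Gradings can be transferred in both directions, so the rank is maximal there too. It remains to describe such a grading, say on $\Lambda$.

The characters of $W$ and the conjugations by $\sum c_ve_v$, where $c_v\in k^*$ and the $e_v$ are the primitive idempotents, generate a torus $T$ of dimension $\rank W+|\Lambda|-1$. It lies in the group of automorphisms fixing the vertices, and it is maximal there. Indeed, for a larger torus the weights of the closed walks would give a connected grading of larger rank.

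Maximal tori are conjugate, so we may assume that $T$ contains the torus which rescales the arrows of the $A_i$. The weight spaces of the latter are then homogeneous. So Lemma~\ref{product} applies to $A_1,\dots,A_r$ in turn. It yields homomorphisms $H_{A_i}\to W$ and a connected grading of $C$ by a subgroup $W_C$. The map $\bigoplus_iH_{A_i}\oplus W_C\to W$ is onto. Its source also grades $\Lambda$ connectedly, so it is bijective by maximality.
\end{proof}

\section{Recognition of a gentle factor}\label{factor}

In this section $A$ and $B$ are gentle and have at least one cycle.

\subsection{Aligned factors}
We say that $A$ and $B$ are \emph{aligned} in $A\otimes C\sim B\otimes D$ if there is an identification $F_A=F_B=F$ for which these algebras are $F$-equivalent, with $C$ and $D$ trivially graded.

\begin{proposition}\label{aligned}
If $A$ and $B$ are aligned, then $A\sim B$ and $C\sim D$.
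\end{proposition}
\begin{proof}
We identify $\per(\wt A\otimes C)$ with $\per(\wt B\otimes D)$, compatibly with $F$. Write $I_r(x)=\{\sigma^ix\mid |i|\le r\}$.

(1) \emph{The lines correspond.} For $x\in M_B$ let $K_x=\supp(P(\sigma^{-1}x,x)\otimes D)$. This set is finite and non-empty. We have $K_{gx}=gK_x$ for $g\in F$, and $K_{\sigma x}=\sigma K_x$ by Lemma~\ref{rot}. Let $\ell$ be the line of $x$. As $M_B/F$ is finite, $\gamma x=\sigma^nx$ for some $\gamma\in F$ and $n>0$. Then $\sigma^{-n}\gamma$ permutes $K_x$, so $\gamma^j=\sigma^{nj}$ on $K_x$ for some $j>0$. By Lemma~\ref{lines}, $K_x$ lies on a single line $\ell'$, the only one that a positive power of $\gamma$ moves forwards.

The same construction with $A$ and $B$ exchanged is inverse to $\ell\mapsto\ell'$, again by Lemma~\ref{lines}. So $\ell$ and $\ell'$ have the same stabilizer. If $g$ acts on $\ell$ as $\sigma^i$, then $gK_x=\sigma^iK_x$, so $g$ acts on $\ell'$ as $\sigma^i$. Hence there is a bijection $f\colon M_B\to M_A$ which commutes with $F$ and $\sigma$ and sends each $\ell$ to $\ell'$.

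(2) \emph{Supports stay near the end points.} There are finitely many orbits, so for some $R\ge1$ we have $\cE_{fz}\subseteq\cB(I_R(z))$ for all $z\in M_B$, and likewise with $A$ and $B$ exchanged. If $x,y\notin I_R(z)$, then $\Hom^*(\cE_{fz},P(x,y)\otimes D)=0$ by Lemma~\ref{supp}(c) for $B$. By \eqref{test},
\begin{equation}\label{near}
\supp(P(x,y)\otimes D)\subseteq I_R(fx)\cup I_R(fy)\qquad\text{for all }x\ne y,
\end{equation}
and the same holds with $A$ and $B$ exchanged.

(3) \emph{The coefficients.} Call $x,y$ \emph{distant} if $y\notin I_{6R}(x)$. For such a pair and $r\le3R$, let $\overline\cB_r$ be the quotient of Lemma~\ref{supp}(d) for $I_r(x),I_r(y)$, and let $\overline\cA_r$ be that for $I_r(fx),I_r(fy)$. By \eqref{near}, inclusions induce functors
\[
\overline\cB_0\to\overline\cA_R\to\overline\cB_{2R}\to\overline\cA_{3R}.
\]
Both composites of two consecutive functors are equivalences, by Lemma~\ref{supp}(d). Hence all three functors are equivalences. So $\per D\simeq\per C$, that is, $C\sim D$.

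(4) \emph{The degrees.} By (3) there is a non-zero $X_{xy}\in\per C$, unique up to isomorphism, with
\[
P(x,y)\otimes D\cong P(fx,fy)\otimes X_{xy}\quad\text{in }\overline\cA_R .
\]
The functor $\mu_I$ for $I=I_R(fx)$ is defined on $\overline\cA_R$, and $X\mapsto\mu_I(P(fx,fy)\otimes X)$ is a shift. Let $y'$ be another point distant from $x$. The morphisms of degree zero between $P(x,y)$ and $P(x,y')$, and between $P(fx,fy)$ and $P(fx,fy')$, become invertible after tensoring and applying $\mu_I$. This follows from (P2) and \eqref{near}. So $X_{xy}$ depends only on $x$, and we call it $X_x$. Clearly $X_{gx}\cong X_x$. Exchanging $x$ and $y$ gives
\[
X_y[d_A(fx,fy)]\cong X_x[d_B(x,y)] .
\]
Let $h(x)$ be the highest degree in which $X_x$ has cohomology. Then $h$ is $F$-invariant, and \eqref{cob} holds for distant pairs.

Two points $x\neq y$ that are not distant lie on one line. Choose $z$ on that line distant from both. As $f$ preserves the order on each line, \eqref{cocycle} gives \eqref{cob} for $x,y$. Now Lemma~\ref{criterion} shows that $A\sim B$.
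\end{proof}

For the rest of this section $C$ and $D$ are connected, and $A\otimes C$ and $B\otimes D$ are $W$-equivalent for product gradings with
\[
W=H_A\oplus W_C=H_B\oplus W_D,
\]
the gradings of $C$ and $D$ being connected. We assume that \emph{the projection $\rho\colon H_B\to H_A$ along $W_C$ is not zero}.

\subsection{At least two cycles}

\begin{proposition}\label{two}
If $c(A)\ge2$, then $A$ and $B$ are aligned.
\end{proposition}
\begin{proof}
Grade $A\otimes C$ by $G=F_A\times W_C$. By Lemma~\ref{lift} we get a $G$-equivalence with a connected $G$-grading of $B\otimes D$ which refines its $W$-grading. A vertex or an arrow of $B$ is the only path with its end points and its degree in $H_B$. So Lemma~\ref{product} applies. It gives $s\colon F_B\to G$ and a connected grading of $D$ by a subgroup $N$. The groups $s(F_B)$ and $N$ commute and generate $G$. By construction their elements are the degrees of closed walks, along elements $\beta\otimes u$ with $u$ invertible and inside $v_0\otimes D$ respectively. Hence $s$ lifts the inclusion $H_B\subseteq W$, and $N$ maps onto $W_D$.

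The images of $s(F_B)$ and $N$ in $F_A$ commute and generate a non-abelian free group, so one of them is trivial. The first is not, because $\rho\ne0$. Thus $F_B\to F_A$ is onto and $N\subseteq W_C$. In particular $c(B)\ge c(A)\ge2$ and $W_D\subseteq W_C$. The last inclusion shows that the projection $H_A\to H_B$ is not zero. By symmetry $c(A)\ge c(B)$. A surjection between free groups of the same finite rank is bijective. Passing along $G\to F_A$ gives the required $F_A$-equivalence.
\end{proof}

\subsection{One cycle}
Let $c(A)=c(B)=1$. Let $\gamma_A,\gamma_B$ generate $H_A,H_B$, and write $W$ multiplicatively. Let $\theta_A\colon W\to\Z$ have kernel $W_C$ and send $\gamma_A$ to $1$, and define $\theta_B$ likewise. By assumption $\varepsilon=\theta_A(\gamma_B)\ne0$. If $W_C=W_D$, then passing to $W/W_C$ shows that $A$ and $B$ are aligned.

\begin{proposition}\label{inf}
If $\lambda(B)=\infty$, then $A\sim B$ and $H_A=H_B$.
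\end{proposition}
\begin{proof}
For a $W$-graded algebra put
\[
\Pi_\Lambda=\sum_{i,g}\dim HH_i(\Lambda)_g\;g\,y^i\in\Z[W][[y]] .
\]
This series is non-zero, multiplicative for tensor products, and invariant under $W$-equivalence. Hence $\Pi_A(\gamma_A)\Pi_C=\Pi_B(\gamma_B)\Pi_D$.

If $A$ has finite global dimension, then $\Pi_A=|A|$ by \cite{Ke2}. Otherwise let $m$ be the length of its cycle, and orient $\gamma_A$ along it. The Koszul resolution computes $HH_*(A)$ from the closed paths that consist of a non-zero path followed by a path of consecutive relations; see \cite{Sk}. Only non-negative powers of $\gamma_A$ occur, and $\gamma_A^0$ contributes the vertices. The part of degree $\gamma_A$ is a complex $k^m\to k^m$ in homological degrees $m$ and $m-1$. Its differential is $1-r$, where $r$ is a signed cyclic permutation with $r^m=(-1)^{m(m-1)}=1$. Therefore
\begin{equation}\label{HH}
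\Pi_A(t)=|A|+(y^{m-1}+y^m)\,t+(\text{higher powers of }t).
\end{equation}
The same formula holds for $B$, with its cycle length $m'$.

Let $\partial_A,\partial_B$ be the commuting derivations $g\mapsto\theta_A(g)g$ and $g\mapsto\theta_B(g)g$, extended to Laurent series in $y$ over the fraction field of $\Q[W]$. They annihilate $\Pi_C$ and $\Pi_D$ respectively. Put $L_A=(t\frac{d}{dt})^2\log\Pi_A(t)\in\Q(t)[[y]]$, and define $L_B$ likewise. Applying $\partial_A\partial_B\log$ to our identity gives
\[
\theta_B(\gamma_A)\,L_A(\gamma_A)=\varepsilon\,L_B(\gamma_B).
\]
By \eqref{HH}, some coefficient of $L_B$ is a non-constant rational function of $t$. So the same holds for $L_A$, and $A$ has infinite global dimension. Moreover $\gamma_A$ and $\gamma_B$ are algebraically dependent. As both generate direct summands of $W$, we get $\gamma_A=\gamma_B^{\pm1}$.

Retaining only the terms with degree in $H_A=H_B$ gives $\Pi_A(\gamma_A)\Pi_C^0=\Pi_B(\gamma_B)\Pi_D^0$. Here $\Pi^0\ne0$ denotes the part of trivial degree. By \eqref{HH}, $\gamma_A=\gamma_B$ and
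\[
(y^{m-1}+y^m)/|A|=(y^{m'-1}+y^{m'})/|B| .
\]
So $m=m'$ and $|A|=|B|$. Thus $\phi_A=\phi_B$, and $A\sim B$ by Section~\ref{gentle}.
\end{proof}

\begin{proposition}\label{ann}
Suppose that $\lambda(A)$ and $\lambda(B)$ are finite and that $W_C\ne W_D$. Then $\lambda(B)\le\lambda(A)$. If equality holds, then $A\sim B$ and $H_A=H_B$.
\end{proposition}
\begin{proof}
We may assume $\varepsilon>0$. We work in $\cD=\per(\wt A\otimes\wt C)=\per(\wt B\otimes\wt D)$, on which $W$ acts. The set $M_A$ has two lines $\ell_\pm$. By Lemma~\ref{lines} we may name them so that $\gamma_A$ acts as $\sigma^p$ on $\ell_+$ and as $\sigma^{-q}$ on $\ell_-$. Define $\ell'_\pm,p',q'$ for $B$ in the same way.

Choose $\pos\colon M_A\to\Q$ such that $\sigma$ adds $1/p$ on $\ell_+$ and subtracts $1/q$ on $\ell_-$. The sets $\{\pos\ge t\}$ and $\{\pos<t\}$ are intervals, and $g\in W$ moves the positions of supports by $\theta_A(g)$. Give a vertex $(g,j)$ of $\wt B$ or $\wt D$ the \emph{height} $\theta_A(g)$. Since $W_C\ne W_D$, we have $\theta_A(W_D)\ne0$. So the heights in each $W_D$-orbit of vertices of $\wt D$ form a non-zero subgroup of $\Z$. By equivariance we have:
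\begin{itemize}
\item[$(*)$] for a fixed arc $U$ of $\wt B$ and all vertices $Y$ of $\wt D$, the support of $U\otimes Y$ is non-empty and lies at bounded distance from the height of $Y$.
\end{itemize}

(1) \emph{Half-spaces.} Let $\cY_0$ be the set of vertices of $\wt D$ of height $\ge0$, and put $\cY_{i+1}=\cY_i^\perp$. For each arc $U$, the positions in $\supp(U\otimes\cY_0)$ are bounded below, by $(*)$. We claim that those in $\supp(U\otimes\cY_1)$ are bounded above.

The objects $P(\sigma^{-1}b,b)\otimes X$, with $X$ a vertex of $\wt C$, form finitely many $W$-orbits. So each is a complex of vertices $V\otimes Y$ of $\wt B\otimes\wt D$ whose total heights are at uniformly bounded distance from $\pos b$. Only finitely many $V$ have $\Hom^*(V,U)\ne0$. If $\pos b$ is large, each $V\otimes Y$ that occurs thus has $\Hom^*(V,U)=0$ or $Y\in\cY_0$. Hence $\Hom^*(\cE_b,U\otimes\cY_1)=0$, and the claim follows from \eqref{test}.

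(2) \emph{The inequality.} Let $U_\pm$ be arcs joining consecutive points of $\ell'_\pm$. Let $j$ run through the positive multiples of $p'q'$, and write $O(1)$ for quantities bounded independently of $j$. We have
\[
\sigma^jU_+=\gamma_B^{\,j/p'}U_+,\qquad\sigma^jU_-=\gamma_B^{-j/q'}U_- .
\]
By Lemma~\ref{rot} and (1), the support of $\sigma^jU_-\otimes\cY_{2j}$ has positions at least $-j/q+O(1)$. So the support of $U_-\otimes\cY_{2j}$ has positions at least $t_j+O(1)$, where $t_j=j(\varepsilon/q'-1/q)$.

By $(*)$ and Lemma~\ref{supp}(c), every vertex $Y$ of height less than $t_j$ minus a constant satisfies $\Hom^*(U_-\otimes\cY_{2j},U_-\otimes Y)=0$. Such a vertex lies in $\cY_{2j+1}$. In a given $W_D$-orbit choose one, $Y_j$, of height $t_j+O(1)$. By $(*)$ the support of $\sigma^jU_+\otimes Y_j$ lies at position
\[
t_j+\varepsilon j/p'+O(1)=j\bigl(\varepsilon\lambda(B)-1/q\bigr)+O(1).
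\]
On the other hand, it is contained in $\sigma^j\supp(U_+\otimes\cY_1)$ by Lemma~\ref{rot}. So its positions are at most $j/p+O(1)$ on $\ell_+$, and at most $-j/q+O(1)$ on $\ell_-$. Letting $j$ grow gives $\varepsilon\lambda(B)\le\lambda(A)$.

Assume from now on that $\lambda(A)=\lambda(B)$. Then $\varepsilon=1$, and the support just considered lies at position $j/p+O(1)$. For large $j$ it therefore avoids $\ell_-$. The group $W$ preserves both lines, and $U_+$ and the orbit of $Y_j$ were arbitrary. Hence $\cB(\ell'_+)\subseteq\cA(\ell_+)$. Inverting $\gamma_A$ and $\gamma_B$ gives $\cB(\ell'_-)\subseteq\cA(\ell_-)$.

(3) \emph{The numbers of threads.} The group $K_0(\cD)$ is a free $\Z[W]$-module of rank $(p+q)|C|=(p'+q')|D|$. By Lemma~\ref{supp}(b) and (P2), the classes of the objects of $\cA(\ell_+)$ lie in a submodule with $p|C|$ generators. The classes of the arcs $P(\sigma^{-1}x,x)$ with $x\in\ell'_+$ are linearly independent, because their Euler matrix is triangular with diagonal entries $1$, by (P1). So the classes from $\cB(\ell'_+)$ span a submodule of rank at least $p'|D|$. Thus $p'|D|\le p|C|$, and similarly $q'|D|\le q|C|$. Adding shows that both are equalities. As $\lambda(A)=\lambda(B)$, we obtain $p=p'$ and $q=q'$.

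(4) \emph{The degrees.} By (3) there is a bijection $f\colon M_B\to M_A$ with $f(\ell'_\pm)=\ell_\pm$ which commutes with $\sigma$ and satisfies $f\gamma_B=\gamma_Af$. Fix $x\in\ell'_+$ and $y\in\ell'_-$, and put
\[
w_B=d_B(x,y)+d_B(y,\gamma_Bx),\qquad w_A=d_A(fx,fy)+d_A(fy,\gamma_Afx).
\]
In $\overline\cD=\cD/\langle\cA(\ell_+),\cA(\ell_-)\rangle$, (P2) and the inclusions in (2) give
\[
\gamma_B(P(x,y)\otimes Y)\cong P(\gamma_Bx,y)\otimes Y\cong P(x,y)\otimes Y[w_B].
\]
Similarly $\gamma_A$ acts on $P(fx,fy)\otimes X$ as $[w_A]$. The objects $P(x,y)\otimes Y$ generate $\overline\cD$. By Lemma~\ref{supp}(d), one of them is isomorphic to $P(fx,fy)\otimes X$ with $X\ne0$. Write $\gamma_B=\gamma_Ag$ with $g\in W_C$. Then $gX[w_A]\cong X[w_B]$ in $\per\wt C$. The cohomology of $X$ is non-zero and finite-dimensional, and $W_C$ is torsion-free and acts freely. So $g=1$ and $w_A=w_B$. In particular $H_A=H_B$.

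Finally, $f$ preserves the cyclic order. By \eqref{cocycle}, equation \eqref{cob} holds for some function $h$. Its left side is invariant, so $h\circ\gamma_B-h$ is constant. The constant is $w_A-w_B=0$. Lemma~\ref{criterion} now gives $A\sim B$.
\end{proof}

Propositions~\ref{aligned}--\ref{ann} cover all the cases in which $\lambda(B)\ge\lambda(A)$. We summarize them.

\begin{corollary}\label{key}
If $\rho\ne0$, then $\lambda(B)\le\lambda(A)$. If equality holds, then $A\sim B$, and either $A$ and $B$ are aligned, or both have one cycle and $H_A=H_B$.
\end{corollary}

\section{Proofs of the main theorems}\label{main}

\begin{proof}[Proof of Theorem C]
Take $W$ as in Proposition~\ref{max}. Put $V=\bigoplus_iH_{A_i}\otimes\Q$ and $V'=\bigoplus_jH_{B_j}\otimes\Q$. Let $\rho\colon V'\to V$ and $\rho'\colon V\to V'$ be the projections along $W_C$ and $W_D$. The map $1-\rho\rho'$ factors through $W_D\otimes\Q$, so its rank is at most $c(D)$.

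Corollary~\ref{key} applies to each pair $A_i,B_j$ of factors with cycles, the other factors being absorbed into the coefficients. It shows that $\rho$ and $\rho'$ are block triangular, in the same direction, when the summands are ordered by $\lambda$. Let $\rho_0,\rho'_0$ be their block diagonal parts. The rank of a block triangular matrix is at least that of its block diagonal part. So $1-\rho_0\rho'_0$ has rank at most $c(D)$, and hence $\dim\ker\rho'_0\le c(D)$.

By Corollary~\ref{key} again, $\rho'_0$ maps the summands of class $\mathfrak a$ into the summands of class $\mathfrak a$. These span spaces of dimensions $c(\mathfrak a)a(\mathfrak a)$ and $c(\mathfrak a)b(\mathfrak a)$. So the sum in the theorem is at most $\dim\ker\rho'_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(2) Put $A=\bigotimes_iA_i$ and $B=\bigotimes_jB_j$, and let $C_1,\dots,C_l$ be the blocks of $C$. A derived equivalence matches blocks, so $A\otimes C_t\sim B\otimes C_{\pi(t)}$ for a permutation $\pi$. Replacing one copy of $A$ at a time gives
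\[
A^{\otimes n}\otimes C_1\sim B^{\otimes n}\otimes C_{\pi^n(1)}\qquad\text{for all }n\ge1 .
\]
By Theorem C, $n\,c(\mathfrak a)(a(\mathfrak a)-b(\mathfrak a))\le\max_tc(C_t)$ for all $n$. So $a(\mathfrak a)\le b(\mathfrak a)$ whenever $c(\mathfrak a)>0$, and equality follows by symmetry.

(1) The condition is sufficient by \cite{Ri}. For the converse we use induction on the number of factors with cycles. If there are none, all factors are derived equivalent to path algebras $k\mathbb A_n$ with $n\ge2$. Hille and M\"uller \cite{HM} proved that derived equivalent tensor products of such algebras have the same multiset of indices $n$.

Otherwise it suffices to find an aligned pair $A_i,B_j$, since Proposition~\ref{aligned} then removes it from both sides. Use the notation of the proof of Theorem C with $C=D=k$. Now $\rho\rho'=1$, so $\rho_0\rho'_0=1$. Thus for every $A_i$ with a cycle there is a $B_j$ for which equality holds in Corollary~\ref{key}. Suppose that no pair is aligned. Then each non-zero $H_{A_i}$ has rank one and equals some $H_{B_j}$. Therefore the decompositions $W=\bigoplus_iH_{A_i}=\bigoplus_jH_{B_j}$ have the same non-zero summands. In particular $H_{A_i}=H_{B_j}$ has the same complement in both. This means that $A_i$ and $B_j$ are aligned, a contradiction.
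\end{proof}

\begin{proof}[Proof of Theorem A]
The number of vertices is multiplicative and derived invariant, so $|A|=|B|$. If both quivers are trees, then $A\sim k\mathbb A_{|A|}\sim B$. Otherwise $A\sim B$ by Theorem B(2), whose proof also allows a factor $k$. In either case $\phi_A=\phi_B$ by \cite{AG}.
\end{proof}

\section{Discussion of the results}\label{disc}

Theorem A shows, for example, that a gentle algebra $A$ is determined up to derived equivalence by the derived category of $A[x]/(x^n)$, of its algebra of triangular $n\times n$ matrices, or of its group algebra over a given finite group. By Theorem B it is also determined by that of any given tensor power. The bound in Theorem C is attained: take $D$ gentle, $A_1=D$, $C=k$ and no other factors.

Theorems A and B hold over an arbitrary field. Indeed, derived equivalences extend to the algebraic closure, and the criterion of \cite{APS} for the derived equivalence of gentle algebras does not depend on the field.

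\begin{remark}
We do not know whether the factors that are trees can be included in Theorem B(2). These factors have no gradings for our argument to use. Counting vertices shows that the product of their numbers of vertices is the same on both sides. So they also agree if there is at most one on each side, and they agree for $C=k$ by Theorem B(1). The case of several tree factors together with an arbitrary $C$ remains open.
\end{remark}

\end{document}
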